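\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gI}{\mathfrak{I}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Claim}[2]{\medskip\noindent{\bf Claim #1:} {\sl #2}\par\smallskip}

\begin{document}

\title{Measure rigidity for nonlinear\\ bipermutative cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
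\maketitle

\begin{abstract}
A cellular automaton $\Phi:\A^\Z\to\A^\Z$ is {\em bipermutative} if its local rule is a bijective function of its leftmost argument, and also of its rightmost argument. We study the probability measures invariant under both $\Phi$ and the shift, making no algebraic assumption on the local rule.

First we show that, if $|\A|$ is prime, then the uniform measure is the only such measure which has full support and positive entropy and is ergodic in the three nonexpansive directions. In fact, one fixed word is omitted by all other positive-entropy measures with this ergodicity property. Then, for every alphabet, we classify the invariant measures which are strongly mixing in the sense of Rosenblatt. They are exactly the measures of maximal entropy on the $\Phi$-invariant mixing sofic shifts. Finally, we show that measurable conjugacies between bipermutative automata are continuous.
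\end{abstract}

\section{Introduction}

Let $\A$ be a finite set with $N\geq2$ elements, and let $\sigma$ be the shift on $\A^\Z$, so that $\sigma(u)_i=u_{i+1}$. A {\bf cellular automaton} (CA) is a continuous map $\Phi:\A^\Z\to\A^\Z$ commuting with $\sigma$. After composing $\Phi$ with a power of $\sigma$, we can write
\[
\Phi(u)_i\ =\ \phi(u_i,\ldots,u_{i+r})
\]
for some {\bf local rule} $\phi:\A^{r+1}\to\A$. We call $\Phi$ {\bf bipermutative} if $r\geq1$ and $\phi$ is a bijective function of its first argument when the others are fixed, and likewise of its last argument. Throughout the paper, $\Phi$ is bipermutative.

\begin{example}\label{X:rules}
(a) If $\A=\Z/p$ with $p$ prime, and $c_0c_1\neq0$, then the {\em affine} rule $\phi(u_0,u_1)=c_0u_0+c_1u_1+c$ is bipermutative.

(b) For $r=1$, the bipermutative rules are the Latin squares, that is, the quasigroup operations on $\A$. Already for $N=5$, most of them are not affine under any labelling of $\A$.

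(c) If $\A=\Z/N$, then $u_0+f(u_1,\ldots,u_{r-1})+u_r$ is bipermutative for every function $f$.
\end{example}

An {\bf invariant measure} is a Borel probability measure on $\A^\Z$ preserved by both $\Phi$ and $\sigma$. The uniform Bernoulli measure $\lambda$ is one \cite{Hedlund}. Describing the others is a symbolic counterpart of Furstenberg's $\times2,\times3$ problem. The counterpart of Rudolph's theorem \cite{Rudolph} is due to Host, Maass and Mart\'{\i}nez \cite{HMM}:

\begin{prop}\label{P:HMM}
Let $\Phi$ be as in Example \ref{X:rules}(a). Then $\lambda$ is the only $\sigma$-ergodic invariant measure of positive entropy.\qed
\end{prop}

This was extended to other algebraic rules by Pivato \cite{Pivato}, Sablik \cite{Sablik} and Sobottka \cite{Sobottka}, and to algebraic $\Z^d$-actions by Einsiedler \cite{Einsiedler}. Much less is known for a general rule. For $r=1$, Pivato \cite{Pivato} showed that a $\sigma$-ergodic invariant measure has entropy $\log K$ for an integer $K$, because certain conditional measures are uniform on their supports. Tal \cite{Tal} proved this uniformity without ergodicity. Results of Kari and Taati \cite{KariTaati} imply that no Gibbs measure on the full shift is invariant, other than $\lambda$.

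Proposition \ref{P:HMM} itself fails for general rules, even on prime alphabets: \cite{Pivato} exhibits a quasigroup of order $7$ with a subquasigroup $\B$ of order $2$, and the uniform measure on $\B^\Z$ is invariant. That paper raises two conjectures about what survives. One is that a $\sigma$-ergodic invariant measure of positive entropy is always uniform on some $\B^\Z$; it is refuted there. The other, left open there, is that a $\sigma$-ergodic invariant measure of full support must be $\lambda$. We prove versions of both, under stronger ergodic hypotheses, for arbitrary local rules.

Let $\Phi'=\sigma^{-r}\circ\Phi$. We call an invariant measure {\bf edge-ergodic} if it is ergodic for each of $\Phi$, $\sigma$ and $\Phi'$. These maps translate a spacetime diagram along the three edges of the triangle on which the local rule is drawn. Directional ergodicity of this kind is a familiar hypothesis in measure rigidity \cite{KatokSpatzier}.

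In \S\ref{S:diagrams} we describe the geometry of spacetime diagrams, and in \S\ref{S:conditional} we give every invariant measure a product structure. In \S\ref{S:prime} we prove our main result: {\em if $N$ is prime, then $\lambda$ is the only edge-ergodic invariant measure with positive entropy and full support} (Theorem \ref{T:prime} and Corollary \ref{C:prime}). In \S\ref{S:sofic} we show, for every $N$ and with no entropy hypothesis, that {\em the $\alpha$-mixing invariant measures are exactly the measures of maximal entropy on $\Phi$-invariant mixing sofic shifts} (Theorem \ref{T:sofic}). In \S\ref{S:morphisms} we show that measurable morphisms are continuous (Theorem \ref{T:morphism}). For irreducible algebraic actions, isomorphism rigidity is due to Kitchens and Schmidt \cite{KitchensSchmidt}.

Several ingredients have precedents. Lemma \ref{L:uniform} is the argument of \cite{HMM,Pivato}. Proposition \ref{P:product} is a symbolic form of the product structure of leafwise measures of Einsiedler and Katok \cite{EinsiedlerKatok}; see also \cite{Einsiedler}. Lemma \ref{L:band} is in the spirit of the half-space entropy formulas of Einsiedler and Ward \cite{EinsiedlerWard}. The closing of cubes in \S\ref{S:diagrams} is modelled on the quadrangle criterion for Latin squares \cite{DenesKeedwell}. In the algebraic results, the group structure is used to compare conditional measures at different points. Here there is no group, and the main work is to recover a substitute for one from full support.

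\paragraph*{Notation:} $h(\mu)$ is the entropy of $\mu$ under $\sigma$. We write $H(\cdot\mid\cdot)$ for conditional entropy and $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. Sigma-algebras are taken modulo null sets. An interval such as $[0..m)$ consists of integers. Whenever the indices $k,l,m$ label directions, they are distinct elements of $\{1,2,3\}$.

\section{Spacetime Diagrams}\label{S:diagrams}

Let
\[
X\ =\ \left\{x\in\A^{\Z^2}\ ;\ x_{i,j+1}=\phi(x_{i,j},\ldots,x_{i+r,j})\text{ for all }i,j\right\}.
\]
The maps $\Phi$, $\sigma$ and $\Phi'$ act on $X$ as the shifts by $(0,1)$, $(1,0)$ and $(-r,1)$. We also denote them by $\tau_1,\tau_2,\tau_3$. Define
\[
\chi_1(i,j)=i,\qquad \chi_2(i,j)=j,\qquad \chi_3(i,j)=-i-rj .
\]
Then $\tau_k$ preserves $\chi_k$ and changes the other two functions. For $a\in\Z$, let $\HH_k(a)$ be the half-plane $\{\chi_k\geq a\}$. Write $x\sim_k^a y$ if $x$ and $y$ agree on $\HH_k(a)$, and $x\sim_k y$ if this holds for some $a$. Let $W_k^a(x)$ and $W_k(x)$ be the classes of $x$ under these relations.

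A {\bf digit} of the line $\{\chi_k=a\}$ is the value at one of its sites if $k=1$ or $3$, and the word at $r$ consecutive sites if $k=2$.

\begin{lemma}\label{L:geometry}
\begin{enumerate}
\item[\bf(a)] Given the restriction of a diagram to $\HH_k(a)$, each value of a digit of the line $\{\chi_k=a-1\}$ determines exactly one extension to $\HH_k(a-1)$. If the digit lies in $\HH_l(b)$, then the digit and the restriction to $\HH_k(a)\cap\HH_l(b)$ determine the restriction to $\HH_k(a-1)\cap\HH_l(b)$.
\item[\bf(b)] If $y,z\in X$ agree on $\HH_k(a)\cap\HH_l(b)$, then exactly one diagram agrees with $y$ on $\HH_k(a)$ and with $z$ on $\HH_l(b)$. For all sufficiently small $c$ (depending on $a,b$), its restriction to $\HH_m(c)$ depends only on the restrictions of $y$ and $z$ to $\HH_m(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a translate of $\{(0,0),(1,0),\ldots,(r,0),(0,1)\}$ a {\em stencil}. Its {\em corners} are the translates of $(0,0)$, $(r,0)$ and $(0,1)$. The local rule determines the value at any corner from the other values on the stencil. Exactly one site of a stencil minimizes both $\chi_k$ and $\chi_l$. It is a corner, which we call the $kl$-corner.

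{\bf(a)} The stencils on which $\chi_k$ has minimum $a-1$ propagate the digit along the line, uniquely and in both directions. Such a stencil lies in $\HH_l(b)$ as soon as its $kl$-corner does.

{\bf(b)} A stencil whose $kl$-corner lies in $\HH_k(a)\cup\HH_l(b)$ lies in one of these two half-planes, so it satisfies the rule. Each remaining site is the $kl$-corner of exactly one stencil. Solve for these sites in order of decreasing $\chi_k+\chi_l$. Since $\chi_1+r\chi_2+\chi_3=0$, the function $\chi_m$ is bounded below on the stencils used.
\end{proof}

Thus $W_k^a(x)$ is parametrized by infinite sequences of digits, and this parametrization is jointly continuous in $x$ and the digits. Also $W_k(x)\cap W_l(x)=\{x\}$. In particular, a point of $W_l(x)$ is determined by its restriction to any half-plane $\HH_k(a)$.

If $z\in W_l(x)$, define the {\bf holonomy} $\theta_{x,z}:W_k(x)\to W_k(z)$ by letting $\theta_{x,z}(y)$ be the unique point of $W_l(y)\cap W_k(z)$. By Lemma \ref{L:geometry}(b), it is a bijection which preserves every relation $\sim_k^a$, and $\theta_{x,z}(y)\sim_l^b y$ whenever $z\sim_l^b x$. If $z'\in W_l(x)$, then $\theta_{z,z'}\circ\theta_{x,z}=\theta_{x,z'}$.

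A {\bf cube} at $x$ is a choice of points $x^k\in W_k(x)$ for $k=1,2,3$. Let $x^{kl}=x^{lk}$ be the point of $W_l(x^k)\cap W_k(x^l)$. There are three candidates for the eighth vertex, namely the points
\[
q^k\ \in\ W_m(x^{kl})\cap W_l(x^{km}),\qquad k=1,2,3 .
\]
They satisfy $q^k\sim_m q^l$. The cube {\bf closes} if $q^1=q^2=q^3$.

\begin{lemma}\label{L:cube}
Suppose $x^k\in W_k^a(x)$. Then the cube closes if and only if $q^k\sim_k^a x^{lm}$.
\end{lemma}

\begin{proof}
We always have $q^l\sim_k^a x^{lm}$ and $q^m\sim_k^a x^{lm}$. This gives one implication. Conversely, if $q^k\sim_k^a x^{lm}$, then $q^k\sim_k q^l$ and $q^k\sim_m q^l$, so $q^k=q^l$. Likewise $q^k=q^m$.
\end{proof}

\section{Conditional Measures on Half-Planes}\label{S:conditional}

An invariant measure $\mu$ extends uniquely to a $\Z^2$-invariant measure on $X$, which we also call $\mu$. The extension is an inverse limit of copies of $\mu$, so it is $\tau_k$-ergodic whenever $\mu$ is. Let $\gB_k(a)$ be the sigma-algebra generated by the sites of $\HH_k(a)$. Let $\gB_{kl}(a,b)$ be generated by the sites of the wedge $\HH_k(a)\cap\HH_l(b)$. Note that
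\begin{equation}\label{E:halfrows}
\gB_{12}(n,0)\text{ is generated by }(x_{i,0})_{i\geq n},\qquad
\gB_{32}(n,0)\text{ is generated by }(x_{i,0})_{i\leq -n}.
\end{equation}

\begin{prop}\label{P:product}
For every invariant measure, $\gB_k(a)$ and $\gB_l(b)$ are conditionally independent given $\gB_{kl}(a,b)$. Hence the conditional expectations onto $\gB_k(a)$ and $\gB_l(b)$ commute, and their product is the conditional expectation onto $\gB_{kl}(a,b)$.
\end{prop}

\begin{proof}
Let $d$ be a digit of the line $\{\chi_k=a-1\}$ lying in $\HH_l(b)$, and let $e(b)=H(d\mid\gB_{kl}(a,b))$. By Lemma \ref{L:geometry}(a), this does not depend on where $d$ is read. So $e(b)$ is monotone in $b$. It is also periodic in $b$, because $\mu$ is $\tau_k$-invariant. Thus it is constant, and letting $b\to-\infty$ gives
\begin{equation}\label{E:wedge}
H(d\mid\gB_{kl}(a,b))\ =\ H(d\mid\gB_k(a)).
\end{equation}
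Let $d_1,d_2,\ldots$ be digits, lying in $\HH_l(b)$, of the lines $\chi_k=a-1,a-2,\ldots$. The chain rule and (\ref{E:wedge}) give
$H(d_1,\ldots,d_n\mid\gB_{kl}(a,b))=H(d_1,\ldots,d_n\mid\gB_k(a))$.
So these digits are conditionally independent of $\gB_k(a)$ given $\gB_{kl}(a,b)$. Together with $\gB_{kl}(a,b)$, they generate $\gB_l(b)$.
\end{proof}

\begin{lemma}\label{L:uniform}
If $\mu$ is edge-ergodic, then $h(\mu)=\log K$ for an integer $K\in[1..N]$. Given $\gB_k(a)$, a digit of the line $\{\chi_k=a-1\}$ is almost surely uniform on a set of $K_k$ values, where $K_1=K_3=K$ and $K_2=K^r$.
\end{lemma}

\begin{proof}
Consider the conditional probability, given $\gB_k(a)$, of the actual restriction of $x$ to $\HH_k(a-1)$. It is a $\tau_k$-invariant function, hence a constant. So the conditional law is uniform on some fixed number $K_k$ of values. By (\ref{E:halfrows}) and (\ref{E:wedge}), $\log K_1=\log K_3=h(\mu)$.

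Let $H_n$ be the entropy of $n$ consecutive sites of a row. The pair $(x_{[0..r),0},\,x_{[0..n),1})$ carries the same information as $x_{[0..n+r),0}$. So (\ref{E:wedge}) gives $\log K_2=\lim_n(H_{n+r}-H_n)=r\,h(\mu)$.
\end{proof}

Recall that $(\A^\Z,\sigma,\mu)$ is a {\bf Kolmogorov system} if its left and right tail sigma-algebras are trivial.

\begin{lemma}\label{L:kolmogorov}
If $\mu$ is invariant and $(\A^\Z,\sigma,\mu)$ is Kolmogorov, then $\mu$ is edge-ergodic. In particular, $\lambda$ is edge-ergodic.
\end{lemma}

\begin{proof}
Ergodicity of $\sigma$ is clear. Let $f$ be a bounded $\Phi$-invariant function on $X$. Approximate $f$ by functions of finitely many sites, and take their forward and backward ergodic averages. This shows that $f$ is measurable for $\gB_2(0)$, and for $\gB_3(n)$ for every $n$. By Proposition \ref{P:product} and (\ref{E:halfrows}), $f$ is measurable for the left tail of row $0$, so it is constant. For $\Phi'$, use $\gB_1(n)$ and the right tail.
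\end{proof}

\section{Rigidity on Prime Alphabets}\label{S:prime}

In this section, $N=p$ is prime. We will prove:

\begin{thm}\label{T:prime}
There is a finite word $\mathbf w$, depending only on $\Phi$, with the following property. If $\mu$ is an edge-ergodic invariant measure with $h(\mu)>0$ and $\mu[\mathbf w]>0$, then $\mu=\lambda$.
\end{thm}

In particular, $\lambda$ is isolated among the edge-ergodic invariant measures of positive entropy. With Lemma \ref{L:kolmogorov}, we also get:

\begin{cor}\label{C:prime}
Let $\mu$ be an invariant measure with full support. If $\mu$ is edge-ergodic and $h(\mu)>0$, then $\mu=\lambda$. This applies whenever $(\A^\Z,\sigma,\mu)$ is Kolmogorov.\qed
\end{cor}

\begin{example}\label{X:sharp}
(a) The quasigroup of order $7$ mentioned in the introduction shows that the condition $\mu[\mathbf w]>0$ cannot be dropped.

(b) Theorem \ref{T:prime} fails for $N=4$. Let $\A=(\Z/2)^2$ and $\phi(u_0,u_1)=u_0+u_1$. Let $\mu_n$ be the law of $(y,\sigma^ny)$, where $y$ is uniform on $(\Z/2)^\Z$. Then $\mu_n$ is invariant and Kolmogorov, has entropy $\log2$, and agrees with $\lambda$ on words of length at most $n$.

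(c) Edge-ergodicity cannot be weakened to $\sigma$-ergodicity in Theorem \ref{T:prime}. Let $\A=\Z/2$ and $\phi(u_0,u_1,u_2)=u_0+u_2$. With $y$ as in (b), write $y$ on the even sites and $\sigma^ny$ on the odd sites, and average this law with its shift. The result is invariant and $\sigma$-ergodic, has entropy $\frac12\log2$, and agrees with $\lambda$ on words of length at most $n$.
\end{example}

Fix an integer $K$ with $1<K<p$, and let $K_1=K_3=K$ and $K_2=K^r$. Let $\MM$ be the set of edge-ergodic invariant measures of entropy $\log K$. We must show that their supports do not have dense union in $X$.

The conditional measures of each $\mu\in\MM$ attach three trees to almost every diagram. If the supports have dense union, then by taking limits we can attach such trees to a $\lambda$-random diagram. We then use primality to spread properties of these trees to the whole of $W_1(x)$ and $W_3(x)$. This forces many cubes to close, and closed cubes force $K$ to be a power of $p$.

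\paragraph*{Frames:}
A {\bf $k$-tree} at $x$ is a set $T$ with $x\in T\subset W_k(x)$ such that, for every $a$, the set $T^a=T\cap W_k^a(x)$ is closed, and each $\sim_k^a$-class of $T$ splits into exactly $K_k$ classes under $\sim_k^{a-1}$. A {\bf frame} is a tuple $\xi=(x;T_1,T_2,T_3)$, where $T_k$ is a $k$-tree at $x$. Frames converge when the points $x$ converge and all the sets $T_k^a$ converge in the Hausdorff metric. In digit coordinates, $T_k^a$ is the boundary of a $K_k$-ary subtree. So the frames form a compact metrizable space, on which $\Z^2$ acts continuously.

If $z\in T_l$, let $z\xi$ be the frame at $z$ whose $l$-tree is $T_l$ and whose other trees are $\theta_{x,z}(T_k)$. We call it an {\bf $l$-move} of $\xi$, of {\bf level} $b$ if $z\in T_l^b$. Write $\xi\approx_l z\xi$; this is an equivalence relation. For fixed $b$, the frame $z\xi$ is continuous in $(z,\xi)$. We say that {\bf moves commute} at $\xi$ if
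\[
x^{kl}(x^k\xi)\ =\ x^{kl}(x^l\xi)\qquad\text{for all }k\neq l,\ x^k\in T_k,\ x^l\in T_l .
\]

Let $\mu\in\MM$. For $\mu$-almost every $x$, let $T_k^a$ be the support of the conditional measure of $\mu$ given $\gB_k(a)$ at $x$, and let $T_k=\bigcup_aT_k^a$. By Lemma \ref{L:uniform}, this defines a frame $\xi_\mu(x)$. Let $\LL$ be the closure of the union, over $\mu\in\MM$, of the supports of the laws of $\xi_\mu$. It is compact and $\Z^2$-invariant, and its projection to $X$ contains $\supp\mu$ for every $\mu\in\MM$.

\begin{lemma}\label{L:frames}
Every move of a frame in $\LL$ belongs to $\LL$, and moves commute at every frame in $\LL$.
\end{lemma}

\begin{proof}
Fix $\mu\in\MM$ and $k,l,a,b$. By Lemma \ref{L:geometry}(b), the diagrams with a given restriction to $\HH_k(a)\cap\HH_l(b)$ are the pairs $(U,V)$, where $U$ extends it to $\HH_k(a)$ and $V$ extends it to $\HH_l(b)$. By Proposition \ref{P:product}, the conditional law of $(U,V)$ is a product $\kappa\otimes\kappa'$. So at $(U,V)$ we have $T_k^a=\{U\}\times\supp\kappa'$.

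Choose the restriction to the wedge according to $\mu$. Then choose $U,U'$ according to $\kappa$ and $V,V'$ according to $\kappa'$, independently. Put
\[
x=(U,V),\qquad x^k=(U,V'),\qquad x^l=(U',V),\qquad x^{kl}=(U',V').
\]
The holonomy $\theta_{x,x^l}$ replaces $U$ by $U'$, so it carries $T_k^a$ at $x$ onto $T_k^a$ at $x^l$. The pair $(x,x^l)$ consists of two conditionally independent samples given $\gB_l(b)$, so its law does not depend on $k$ or $a$. Hence $\xi_\mu(x^l)=x^l\xi_\mu(x)$ almost surely. The same holds along the other three sides of the parallelogram. So, almost surely, the four frames lie in $\LL$ and
\[
x^{kl}(x^k\xi_\mu(x))\ =\ \xi_\mu(x^{kl})\ =\ x^{kl}(x^l\xi_\mu(x)).
\]
For almost every $x$, the pairs $(x^k,x^l)$ with these properties are dense in $T_k^a\times T_l^b$. Both assertions now follow by continuity.
\end{proof}

\paragraph*{A permutation group:}
For $e\in\A$, let $L_e$ be the permutation of $\A^r$ which sends $(u_0,\ldots,u_{r-1})$ to $(u_1,\ldots,u_r)$, where $\phi(u_0,\ldots,u_r)=e$. For a word $v=v_0\cdots v_{n-1}$, let $L_v=L_{v_{n-1}}\circ\cdots\circ L_{v_0}$. Then every $y\in X$ satisfies
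\begin{equation}\label{E:transport}
y_{[n..n+r),0}\ =\ L_v\left(y_{[0..r),0}\right),\qquad\text{where }v=y_{[0..n),1}.
\end{equation}
Let $G_n=\{L_v\,;\,v\in\A^n\}$. Its cardinality is nondecreasing and bounded in $n$. Fix $M\geq1$ such that $|G_M|$ is maximal and $L_e^M$ is the identity for some letter $e$. Then $G_M\subset G_MG_M=G_{2M}$, and so equality holds. Thus $G=G_M$ is a group.

For a frame $\xi$, let $S(\xi)=\{y_{[0..r),0}\,;\,y\in T_2^1\}\subset\A^r$. This set has $K^r$ elements. Let $\Gamma(\xi)$ be the group of permutations of $S(\xi)$ induced by its stabilizer in $G$.

\begin{lemma}\label{L:transitive}
If $\xi\in\LL$, then $\Gamma(\xi)$ is transitive on $S(\xi)$.
\end{lemma}

\begin{proof}
The map $S$ is locally constant, so it suffices to consider $\xi_\mu(x)$ for $\mu\in\MM$ and almost every $x$. Let $\psi(x)$ be the $G$-orbit of the pair $(S(\xi_\mu(x)),\,x_{[0..r),0})$. It is $\gB_2(0)$-measurable, and it is $\sigma^M$-invariant by (\ref{E:transport}).

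Since $\sigma$ is ergodic, the $\sigma^M$-invariant sets form a finite sigma-algebra, whose atoms are permuted by $\Phi$. So $\psi=\psi\circ\Phi^n$ for some $n\geq1$, and therefore $\psi$ is $\gB_2(1)$-measurable. Given $\gB_2(1)$, the set $S$ is fixed and $x_{[0..r),0}$ is uniform on it. Hence all the pairs $(S,s)$ with $s\in S$ lie in one $G$-orbit.
\end{proof}

\begin{lemma}\label{L:pgroup}
Let $\xi$ be a frame at $x$. Suppose that every cube with $x^1\in W_1(x)$, $x^2\in T_2$ and $x^3\in W_3(x)$ closes. Then $|\Gamma(\xi)|$ is a power of $p$.
\end{lemma}

\begin{proof}
For $y\in X$, call $y_{[0..M),1}$ its {\em word}, $y_{[0..r),0}$ its {\em left state} and $y_{[M..M+r),0}$ its {\em right state}. The relations $\sim_2^1$, $\sim_3^{1-r}$ and $\sim_1^M$ preserve the word, the left state and the right state, respectively. Let $v$ be the word of $x$, and let $S=S(\xi)$. For $w\in\A^M$, let $\iota_w:S\to\A^r$ be the restriction of $L_w^{-1}L_v$.

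Let $g\in G$ stabilize $S$, and choose $v'\in\A^M$ with $L_{v'}=L_vg$. By Lemma \ref{L:geometry}(a), there is some $x^3\in W_3^{1-r}(x)$ with word $v'$. Likewise, for each $w\in\A^M$ there is some $x^1\in W_1^M(x)$ with word $w$. Let $w'$ be the word of $x^{13}=\theta_{x,x^3}(x^1)$. Holonomy is a bijection preserving $\sim_1^M$ and $\sim_1^0$, so $w\mapsto w'$ is a well-defined permutation of $\A^M$.

Let $s\in S$, and choose $x^2\in T_2^1$ with left state $s$. We apply (\ref{E:transport}) repeatedly. The right state of $x^2$ is $L_vs$. So $x^{12}$ has word $w$, right state $L_vs$, and left state $\iota_w(s)$. Next, $x^{23}$ has word $v'$, left state $s$, and right state $L_vgs$. Since the cube closes, its eighth vertex has the word of $x^{13}$, the left state of $x^{12}$ and the right state of $x^{23}$. Thus $L_{w'}\iota_w(s)=L_vgs$, which says that
\[
\iota_w\ =\ \iota_{w'}\circ g .
\]
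For an injection $\iota:S\to\A^r$, let $n(\iota)$ be the number of $w$ with $\iota_w=\iota$. We have shown that $n(\iota\circ g)=n(\iota)$. Now $\Gamma(\xi)$ acts freely on the injections by precomposition, so $|\Gamma(\xi)|$ divides $\sum_\iota n(\iota)=p^M$.
\end{proof}

\paragraph*{Frames over the uniform measure:}
From here through Proposition \ref{P:closing}, {\em assume that $\LL$ projects onto $X$}. Lift $\lambda$ to $\LL$ and average over large boxes in $\Z^2$. A limit point is a $\Z^2$-invariant probability measure $\nu$ on $\LL$ which projects to $\lambda$. Almost sure statements now refer to $\nu$.

A {\bf cross} is a tuple $\zeta=(x;T_2,T_3)$, where $T_k$ is a $k$-tree at $x$. The cross of a frame is obtained by forgetting $T_1$. We define $2$-moves and $3$-moves of crosses as before. For {\em every} $y\in W_1(x)$, we also define $y\zeta=(y;\theta_{x,y}T_2,\theta_{x,y}T_3)$.

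Let $\zeta|_a$ be the list of the restrictions to $\HH_1(a)$ of $x$ and of all the sets $T_2^b$ and $T_3^c$. Points of $W_2(x)$ or $W_3(x)$ are determined by their restrictions, so
\begin{equation}\label{E:fibre}
\zeta'|_a=\zeta|_a\quad\iff\quad\zeta'=y\zeta\ \text{ for some }y\in W_1^a(x).
\end{equation}
The same holds if one of the two trees is omitted. In particular, $\zeta|_a$ has exactly $p$ {\bf extensions} $\zeta|_{a-1}$, indexed by the digit $x_{a-1,0}$. Let $\gI$ be the sigma-algebra of $\Phi$-invariant subsets of $\LL$. It is preserved by $\Z^2$.

\begin{lemma}\label{L:band}
Given $\zeta|_1$ and $\gI$, the digit $x_{0,0}$ is uniform on $\A$.
\end{lemma}

\begin{proof}
Since $\lambda$ is $\Phi$-ergodic, the ergodic theorem shows that $x$ is independent of $\gI$. So, by Lemma \ref{L:uniform} for $\lambda$, the digit is uniform given $\gI$ and $\gB_1(1)$. We add the restrictions of $T_l$ to the conditioning, first for $l=2$ and then for $l=3$.

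For $l=2$, let $\gF_a=\gI\vee\gB_1(a)$. For $l=3$, let $\gF_a$ also include the restrictions of all the $T_2^b$ to $\HH_1(a)$. In both cases $\gF_{a-1}$ is generated by $\gF_a$ and $x_{a-1,0}$, by (\ref{E:fibre}).

Fix $c'<c$, and let $D_a$ be the set of restrictions of the points of $T_l^c$ to $\HH_1(a)\cap\HH_l(c')$. By Lemma \ref{L:geometry}(a), once $x$ is known on $\HH_1(a)$, each such restriction is specified by $c-c'$ digits, which can be read anywhere in $\HH_1(a)$. Therefore $H(D_1\mid\gF_1)<\infty$. Also, for $a\leq1$, the variables $D_a$ and $D_1$ determine each other given $\gF_a$. The chain rule yields
\[
\sum_{a\leq1}I(x_{a-1,0}\,;D_a\mid\gF_a)\ =\ \sum_{a\leq1}I(x_{a-1,0}\,;D_1\mid\gF_a)\ \leq\ H(D_1\mid\gF_1)\ <\ \infty .
\]
The terms on the left are periodic in $a$, because $\nu$ is $\tau_l$-invariant and any digit of the same column can replace $x_{a-1,0}$. So they all vanish. Thus $x_{0,0}$ is conditionally independent of $D_1$ given $\gF_1$. Let $c\to\infty$ and $c'\to-\infty$, and apply the martingale theorem.
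\end{proof}

\begin{lemma}\label{L:blocks}
Suppose that almost every $\zeta|_1$ is assigned a partition of its $p$ extensions, measurably and $\Phi$-equivariantly. Then almost surely this partition has either one block or $p$ blocks.
\end{lemma}

\begin{proof}
The size of the block containing $\zeta|_0$ is a $\Phi$-invariant function, so it is $\gI$-measurable. By Lemma \ref{L:band}, it is almost surely the same for all $p$ values of $x_{0,0}$. So all the blocks have the same size, and this size divides $p$.
\end{proof}

\begin{lemma}\label{L:spread}
Let $a'\leq a$, and let $f$ be a Borel map from crosses to a compact metric space which depends only on $\zeta|_{a'}$. Suppose that, almost surely, $f(y\zeta)=f(\zeta)$ for all $y\in T_1^a$. Then, almost surely, $f(y\zeta)=f(\zeta)$ for all $y\in W_1^a(x)$.
\end{lemma}

\begin{proof}
We use induction on $a-a'$. If $a'=a$, apply (\ref{E:fibre}). Suppose $a'<a$. Put two extensions of $\zeta|_{a'+1}$ in the same block if $f\circ\Phi^j$ agrees on them for every $j\in\Z$. The points of $T_1^{a'+1}$ provide $K\geq2$ distinct extensions in one block. By a translate of Lemma \ref{L:blocks}, there is almost surely only one block.

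Thus $f$ agrees almost surely with a Borel function $f'$ of $\zeta|_{a'+1}$. By Lemma \ref{L:band}, given $\zeta|_a$, each of the $p^{a-a'}$ possible values of $\zeta|_{a'}$ has positive probability. So, almost surely, $f(y\zeta)=f'(y\zeta)$ for all $y\in W_1^a(x)$ at once. Apply the inductive hypothesis to $f'$.
\end{proof}

The reflection $(i,j)\mapsto(-i-rj,j)$ exchanges $\chi_1$ with $\chi_3$, and $\Phi$ with $\Phi'$, and it reverses the local rule. So Lemmas \ref{L:band}--\ref{L:spread} also hold with the directions $1$ and $3$ exchanged.

For $\rho=\zeta|_1$, let $F(\rho)$ be the set of all crosses with restriction $\rho$. By (\ref{E:fibre}), we can identify $F(\rho)$ with $W_1^1(x)$. Call $\rho$ {\bf autonomous} if, for $l=2,3$ and every $b$, the set
\[
R_l^b(\zeta')\ =\ \left\{\zeta''|_1\ ;\ \zeta''\text{ is an $l$-move of $\zeta'$ of level }b\right\}
\]
is the same for all $\zeta'\in F(\rho)$.

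\begin{lemma}\label{L:autonomous}
Almost surely, $\zeta|_1$ is autonomous.
\end{lemma}

\begin{proof}
We treat $l=2$; the case $l=3$ is the same. Let $\xi\in\LL$, $x^1\in T_1^1$ and $x^2\in T_2^b$. By Lemma \ref{L:frames}, $x^{12}(x^1\xi)$ is a $1$-move of $x^2\xi$ of level $1$. So their crosses have the same restriction to $\HH_1(1)$. Hence $R_2^b(x^1\zeta)=R_2^b(\zeta)$.

For each $c$, let $f_c(\zeta)$ be the compact set of the restrictions to $\HH_1(1)$ of the pairs $(x^2,x^{23})$, where $x^2\in T_2^b$ and $x^3\in T_3^c$. It records the restriction of each $x^2$ together with that of the set $T_3^c$ of the cross $x^2\zeta$. A point $x^2$ is determined by its restriction. So, on $F(\zeta|_1)$, the set $R_2^b$ and the sequence $(f_c)_{c\in\Z}$ determine each other.

Thus $f_c(x^1\zeta)=f_c(\zeta)$ for all $x^1\in T_1^1$. By Lemma \ref{L:geometry}(b), $f_c$ depends only on $\zeta|_{a'}$ for some $a'$. Apply Lemma \ref{L:spread} to each $f_c$.
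\end{proof}

\paragraph*{Triangles:}
A {\bf triangle} is a triple $(\gamma_1,\gamma_2,\gamma_3)$ of distinct frames in $\LL$ such that $\gamma_k\approx_m\gamma_l$ for all $k,l,m$. If a triple satisfies these relations and two of its members are equal, then all three are equal.

\begin{lemma}\label{L:triangles}
Almost surely, there is no triangle with $\gamma_1=\xi$.
\end{lemma}

\begin{proof}
Let $\rho=\zeta|_1$ be autonomous, and let $F=F(\rho)$. A {\em loop} of level $(b,c)$ is an element $\rho'\in R_2^b(\zeta)\cap R_3^c(\zeta)$. This notion depends only on $\rho$.

Given a loop $\rho'$, each $\zeta'\in F$ has a unique $2$-move $\alpha(\zeta')\in F(\rho')$ and a unique $3$-move $\beta(\zeta')\in F(\rho')$. On base points, $\alpha$ and $\beta$ are holonomies. So they are bijections $F\to F(\rho')$ which respect the partitions according to the digit at $(0,0)$. Thus $g_{\rho'}=\alpha^{-1}\circ\beta$ is a permutation of $F$, and it induces a permutation of the $p$ digits.

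\Claim{1}{The permutations $g_{\rho'}$ do not generate a transitive group on the digits.}

Suppose they do. Then finitely many of them do, and these have a common level $(b,c_0)$. For $c\in\Z$, call two crosses $c$-{\em related} if the second is obtained from the first by a $3$-move of level $c$ followed by a $2$-move of level $b$. Now $2$-moves and $3$-moves of crosses always commute: both routes around a parallelogram carry $t\in T_2$ to the point of $W_3(t)\cap W_2(x^3)$, and similarly for $T_3$. So this is an equivalence relation. Let $C_c(\zeta')$ be the set of elements of $F$ which are $c$-related to $\zeta'\in F$.

The map $\rho'\mapsto g_{\rho'}(\zeta')$ is a bijection from the loops of level $(b,c)$ onto $C_c(\zeta')$. Indeed, the intermediate cross between $\zeta'$ and an element of $C_c(\zeta')$ is unique, and its restriction is a loop by autonomy. Hence $n_c=|C_c(\zeta')|$ does not depend on $\zeta'$.

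If $c\leq-rb$, then $n_c=1$. Indeed, the base points of two $c$-related elements of $F$ agree on $\HH_1(1)$ and on $\HH_2(b)\cap\HH_3(c)$. These sets cover row $b$, so the base points are equal.

Next, two elements of $C_c(\zeta')$ are $(c-1)$-related if the base points of their intermediate crosses agree on $\HH_3(c-1)$. Since $T_3$ has branching number $K$, the set $C_c(\zeta')$ is a disjoint union of at most $K$ sets of size $n_{c-1}$. So $n_{c_0}$ is a finite product of integers in $[1..K]$. As $K<p$, it is not divisible by $p$.

On the other hand, each of our finitely many permutations maps the finite set $C_{c_0}(\zeta)$ into itself, hence onto itself. By transitivity, all $p$ digits occur equally often in this set. So $p$ divides $n_{c_0}$. This contradiction proves Claim 1.

\medskip

The partition of the digits into orbits is a measurable, $\Phi$-equivariant function of $\rho$. By Claim 1 and Lemma \ref{L:blocks}, almost surely every $g_{\rho'}$ fixes every digit. Almost surely, this also holds at all translates of $\xi$.

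Now let $(\xi,z\xi,y\xi)$ be a triangle, where $z\in T_3$ and $y\in T_2$. Then $y\neq z$ and $y\sim_1z$. After translating, we can assume that $y$ and $z$ agree on $\HH_1(1)$ but that $y_{0,0}\neq z_{0,0}$. Since $y\xi\approx_1z\xi$, the restriction $\rho'=(y\zeta)|_1=(z\zeta)|_1$ is a loop, with $\alpha(\zeta)=y\zeta$ and $\beta(\zeta)=z\zeta$. So $g_{\rho'}$ moves the digit of $\zeta$. This happens with probability zero.
\end{proof}

\begin{prop}\label{P:closing}
Almost surely, every cube with $x^1\in W_1(x)$, $x^2\in T_2$ and $x^3\in W_3(x)$ closes.
\end{prop}

\begin{proof}
\Claim{1}{If $\gamma_1$ is the first vertex of a triangle, then so is every move of $\gamma_1$.}

Let $(\gamma_1,\gamma_2,\gamma_3)$ be a triangle, and let $\gamma_k'\approx_k\gamma_k$. For each $l\neq k$ we have $\gamma_l\approx_m\gamma_k$. So Lemma \ref{L:frames} gives a unique $\gamma'_l\in\LL$ with $\gamma_l'\approx_k\gamma_l$ and $\gamma_l'\approx_m\gamma_k'$. Then $\gamma_l'\approx_k\gamma_l\approx_k\gamma_m\approx_k\gamma_m'$. Also $\gamma_l'\neq\gamma_k'$, since otherwise $\gamma_l\approx_k\gamma_k$ and so $\gamma_l=\gamma_k$. Thus $(\gamma_1',\gamma_2',\gamma_3')$ is a triangle. As $\gamma_k'$ ranges over the $k$-moves of $\gamma_k$, the frame $\gamma_1'$ ranges over all the $k$-moves of $\gamma_1$.

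\Claim{2}{Almost surely, every cube with $x^k\in T_k$ for $k=1,2,3$ closes.}

Let $\xi^k=x^k\xi$. By Lemma \ref{L:frames}, there are frames $\xi^{kl}\in\LL$ at $x^{kl}$ with $\xi^{kl}\approx_l\xi^k$ and $\xi^{kl}\approx_k\xi^l$. Applying that lemma at $\xi^k$, we get a frame $\gamma_k\in\LL$ at $q^k$ with $\gamma_k\approx_m\xi^{kl}$ and $\gamma_k\approx_l\xi^{km}$. Hence $\gamma_k\approx_m\gamma_l$. If the cube does not close, then $(\gamma_1,\gamma_2,\gamma_3)$ is a triangle. But $\xi$ is obtained from $\gamma_1$ by three moves. Now apply Claim 1 and Lemma \ref{L:triangles}.

\medskip

It remains to enlarge $T_1$ and then $T_3$. Fix $a,b,c$. Let $f(\zeta)$ be the set of the restrictions to $\HH_1(a)$ of the triples $(x^2,x^3,x^{23})$, where $x^2\in T_2^b$ and $x^3\in T_3^c$. By Lemma \ref{L:geometry}(b), $f$ depends only on $\zeta|_{a'}$ for some $a'$. For $x^1\in W_1^a(x)$, the set $f(x^1\zeta)$ consists of the restrictions of the triples $(x^{12},x^{13},q^1)$. The points $x^{12},x^{13}$ have the same restrictions as $x^2,x^3$, and these restrictions determine $x^2,x^3$. So Lemma \ref{L:cube} gives
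\[
f(x^1\zeta)=f(\zeta)\quad\iff\quad\text{the cube $(x^1,x^2,x^3)$ closes for all }x^2\in T_2^b,\ x^3\in T_3^c .
\]
By Claim 2 and Lemma \ref{L:spread}, almost surely all cubes in $W_1(x)\times T_2\times T_3$ close.

Now let $f$ be the set of the restrictions to $\HH_3(c)$ of the triples $(x^1,x^2,x^{12})$, where $x^1\in W_1^a(x)$ and $x^2\in T_2^b$. It depends only on the restrictions of $x$ and $T_2^b$ to some $\HH_3(c')$. As before, $f$ is unchanged by the holonomy to $x^3\in W_3^c(x)$ exactly when all the corresponding cubes close. We have just proved this for $x^3\in T_3^c$. The reflected form of Lemma \ref{L:spread} gives it for all $x^3\in W_3^c(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prime}]
Suppose that $\LL$ projects onto $X$. By Proposition \ref{P:closing}, some $\xi\in\LL$ satisfies the hypothesis of Lemma \ref{L:pgroup}, so $\Gamma(\xi)$ is a $p$-group. By Lemma \ref{L:transitive}, it acts transitively on a set of $K^r$ elements. So $K$ is a power of $p$, contradicting $1<K<p$.

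Hence the projection of $\LL$ is a proper closed invariant subset of $X$, and it omits some finite pattern. Every finite pattern is determined by a segment of a lower row. So there is a word $\mathbf w_K$ with $\mu[\mathbf w_K]=0$ for all $\mu\in\MM$. Let $\mathbf w$ be the concatenation of the words $\mathbf w_K$ for $1<K<p$.

If $\mu$ is edge-ergodic, $h(\mu)>0$ and $\mu[\mathbf w]>0$, then Lemma \ref{L:uniform} forces $h(\mu)=\log p$. Therefore $\mu=\lambda$.
\end{proof}

\section{Strongly Mixing Measures and Sofic Shifts}\label{S:sofic}

Now let $N$ be arbitrary. Let $\gP_n$ be the sigma-algebra on $\A^\Z$ generated by $(u_i)_{i<n}$, and let $\gF_n$ be generated by $(u_i)_{i\geq n}$. A $\sigma$-invariant measure $\mu$ is {\bf $\alpha$-mixing} (strongly mixing in the sense of Rosenblatt) if
\[
\alpha(n)\ =\ \sup\left\{\,|\mu(P\cap E)-\mu(P)\mu(E)|\ ;\ P\in\gP_0,\ E\in\gF_n\right\}\ \longrightarrow\ 0 .
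\]
No rate is required. This class contains all weak Bernoulli processes. In particular, it contains the Gibbs measures of H\"older potentials on mixing subshifts of finite type, and their images under block codes.

A {\bf $K$-graph} is a finite directed graph, with edges labelled by $\A$, in which every vertex has exactly $K$ outgoing edges, with distinct labels, and exactly $K$ incoming edges, with distinct labels. We will prove:

\begin{thm}\label{T:sofic}
For a $\sigma$-invariant probability measure $\mu$, the following are equivalent.
\begin{enumerate}
\item[\bf(a)] $\mu$ is $\Phi$-invariant and $\alpha$-mixing.
\item[\bf(b)] $\mu$ is the measure of maximal entropy of a mixing sofic shift $Z$ with $\Phi(Z)\subset Z$.
\end{enumerate}
In this case, $\mu$ is the law of the labels read by the stationary simple random walk on a strongly connected, aperiodic $K$-graph. Moreover, $h(\mu)=\log K$, and $\alpha(n)=0$ for all large $n$.
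\end{thm}

\begin{cor}
There are at most countably many $\alpha$-mixing invariant measures, and each is determined by its support. The only one with full support is $\lambda$.\qed
\end{cor}

Example \ref{X:sharp}(b) shows that $Z$ need not have the form $\B^\Z$.

\begin{proof}[Proof of Theorem \ref{T:sofic}]
(b)$\Rightarrow$(a). A mixing sofic shift has a unique measure of maximal entropy, which is a one-block image of a mixing Markov measure \cite{Fischer,Weiss}. So $\mu$ is $\alpha$-mixing. The map $\Phi$ is finite-to-one, so $\Phi(\mu)$ has the same entropy as $\mu$. By uniqueness, $\Phi(\mu)=\mu$.

(a)$\Rightarrow$(b). Both tails of $\mu$ are trivial, so Lemmas \ref{L:kolmogorov} and \ref{L:uniform} apply. Let $h(\mu)=\log K$. Identify $u$ with row $0$ of $x\in X$. By (\ref{E:halfrows}), $\gP_0=\gB_{32}(1,0)$ and $\gF_n=\gB_{12}(n,0)$. By Proposition \ref{P:product}, the conditional expectations onto these two sigma-algebras commute. So $\gP_0$ and $\gF_n$ are conditionally independent given $\gM_n=\gP_0\cap\gF_n$. That proposition and Lemma \ref{L:uniform} also show that $u_0$ is uniform on $K$ letters given $\gP_0$, and uniform on $K$ letters given $\gF_1$.

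\Claim{1}{$\gM_0$ has an atom.}

Choose $n\geq0$ with $\alpha(n)<1/4$. Then $\gM_n$ contains no set of measure $1/2$, so it has an atom $C$. Conditioned on $C$, the sigma-algebras $\gP_0$ and $\gF_n$ are independent. Let $E_1,\ldots,E_t\in\gM_0$ be disjoint subsets of $C$ of positive measure. Since $E_i\in\gP_0$, each of them has positive conditional probability given $\gF_n$, almost everywhere on $C$. Since $E_i\in\gF_0$, and $\gF_0$ is generated by $\gF_n$ and $n$ letters, we get $t\leq N^n$. So $C$ is a finite union of atoms of $\gM_0$.

\medskip

Let $s_i$ be the conditional law of $(u_i,u_{i+1},\ldots)$ given $\gP_i$. By conditional independence, $s_0$ is $\gM_0$-measurable. Conversely, the indicator of any $E\in\gM_0$ equals $s_0(E)$. So $s_0$ generates $\gM_0$. Also, $s_{i+1}$ is obtained from $s_i$ by conditioning on the first letter $u_i$ and then shifting.

Let $V$ be the set of values $s$ for which $\pi(s)=\mu\{s_0=s\}$ is positive. It is nonempty by Claim 1. For each $s\in V$, and each of the $K$ possible first letters $e$ under $s$, draw an edge labelled $e$ from $s$ to the resulting value of $s_1$. This edge has probability $\pi(s)/K$, so its endpoint is in $V$. Thus the event $\{s_0\in V\}$ is forward invariant. By ergodicity it has measure $1$, and the graph is strongly connected. The process $(s_i,u_i)$ is a stationary simple random walk on this graph.

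\Claim{2}{This graph is a $K$-graph.}

Given $\gF_1$, the letter $u_0$ is uniform on $K$ values. Since $s_0$ is $\gF_0$-measurable, the edge $(s_0,u_0)$ is then uniform on $K$ edges with distinct labels. This edge is $\gP_1$-measurable, so its law given $\gF_1$ is its law given $s_1$. Hence every $t\in V$ has exactly $K$ incoming edges, with distinct labels, and each has probability $\pi(t)/K$. So $\pi(s)=\pi(t)$ whenever there is an edge from $s$ to $t$. Thus $\pi$ is constant, and $V$ is finite.

\medskip

The graph is aperiodic, because $(s_i)$ is a factor of a mixing system. So $Z=\supp\mu$ is a mixing sofic shift, and clearly $\Phi(Z)\subset Z$. It has at most $|V|K^n$ words of length $n$, so $\mu$ has maximal entropy on $Z$. Finally, the finite sigma-algebras $\gM_n$ decrease, and their intersection is trivial. So $\gM_n$ is trivial for large $n$, and then $\alpha(n)=0$.
\end{proof}

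\section{Measurable Morphisms}\label{S:morphisms}

The integrality in Lemma \ref{L:uniform} also controls measurable maps.

\begin{thm}\label{T:morphism}
Let $\Psi:\B^\Z\to\B^\Z$ be any CA with a local rule of the form $\Psi(v)_i=\psi(v_i,\ldots,v_{i+r})$. Let $\Theta:\A^\Z\to\B^\Z$ be measurable, and suppose that $\Theta\circ\sigma=\sigma\circ\Theta$ and $\Theta\circ\Phi=\Psi\circ\Theta$ hold $\lambda$-almost everywhere. Then $\Theta$ agrees $\lambda$-almost everywhere with a block code.
\end{thm}

\begin{proof}
Let $x\in X$ have law $\lambda$, and apply $\Theta$ to each row to obtain a spacetime diagram $y$ of $\Psi$. Let $u$ and $v$ be the rows of index $0$ of $x$ and $y$. Let $\gY(n)$ be generated by the restriction of $y$ to $\HH_1(n)$.

The sigma-algebra $\gB_1(1)\vee\gY(n)$ is $\Phi$-invariant. So, as in Lemma \ref{L:uniform}, the digit $x_{0,0}$ is conditionally uniform on a constant number $\kappa_n$ of values. The proof of (\ref{E:wedge}) lets us discard the negative rows from the conditioning, and the positive rows are then determined by row $0$. Thus
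\[
\log\kappa_n\ =\ H(u_0\mid u_{\geq1},\,v_{\geq n}).
\]
Let $z_i=(u_i,v_i)$. By the chain rule,
\[
\sum_{n=1}^t(\log N-\log\kappa_n)\ =\ I(u_{(-t..0]}\,;z_{\geq1})\ \leq\ I(z_{(-t..0]}\,;z_{\geq1})\ =\ o(t).
\]
The last step holds for every stationary process on a finite alphabet. The integers $\kappa_n\leq N$ are nondecreasing, so $\kappa_n=N$ for all $n\geq n_0$, say. Hence $u_{\leq-n_0}$ is independent of $(u_{>-n_0},v_{\geq0})$. Since $v_0$ is a function of $u$, it is almost surely a function of $u_{>-n_0}$.

The same argument with $\Phi'$ and $\sigma^{-r}\circ\Psi$ shows that $v_0$ is almost surely a function of $u_{<n_1}$, for some $n_1$. Since $\lambda$ is a product measure, $v_0$ is almost surely a function of $u_{(-n_0..n_1)}$.
\end{proof}

\begin{cor}
Let $\Phi$ and $\Psi$ be bipermutative, with the same $r$. Every measurable conjugacy between the actions $(\Phi,\sigma)$ and $(\Psi,\sigma)$, with their uniform measures, agrees almost everywhere with a topological conjugacy.
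\end{cor}

\begin{proof}
Apply Theorem \ref{T:morphism} to the conjugacy and to its inverse. The two block codes are mutually inverse and equivariant on a dense set, hence everywhere.
\end{proof}

\subsection*{Conclusion}

On a prime alphabet, positive-entropy rigidity holds for every bipermutative rule, for edge-ergodic measures of full support. On every alphabet, the $\alpha$-mixing invariant measures come from invariant sofic shifts. Several questions remain open here.

Theorem \ref{T:prime} says nothing about measures of zero entropy. Also, Example \ref{X:sharp}(c) has $r=2$. When $r=1$, is $\sigma$-ergodicity enough, as it is in Proposition \ref{P:HMM}?

In Theorem \ref{T:sofic}, $\alpha$-mixing was used beyond the Kolmogorov property only to find an atom in $\gM_n$. Is there a Kolmogorov invariant measure for which every $\gM_n$ is nonatomic? If not, then Theorem \ref{T:sofic} classifies all Kolmogorov invariant measures.

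Finally, on a composite alphabet, Lemma \ref{L:blocks} only gives blocks of equal size. This suggests the following analogue of Lagrange's theorem, of which Corollary \ref{C:prime} is the prime case.

\paragraph*{Conjecture:}
{\em Let $\mu$ be an edge-ergodic invariant measure with full support, and let $h(\mu)=\log K$. Then $K$ divides $|\A|$.}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{DenesKeedwell}
J.~D\'enes and A.~D. Keedwell.
{\em Latin Squares and Their Applications}.
Academic Press, 1974.

\bibitem{Einsiedler}
M.~Einsiedler.
Isomorphism and measure rigidity for algebraic actions on zero-dimensional groups.
{\em Monatsh. Math.}, 144:39--69, 2005.

\bibitem{EinsiedlerKatok}
M.~Einsiedler and A.~Katok.
Invariant measures on $G/\Gamma$ for split simple Lie groups.
{\em Comm. Pure Appl. Math.}, 56:1184--1221, 2003.

\bibitem{EinsiedlerWard}
M.~Einsiedler and T.~Ward.
Entropy geometry and disjointness for zero-dimensional algebraic actions.
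{\em J. Reine Angew. Math.}, 584:195--214, 2005.

\bibitem{Fischer}
R.~Fischer.
Sofic systems and graphs.
{\em Monatsh. Math.}, 80:179--186, 1975.

\bibitem{Hedlund}
G.~A. Hedlund.
Endomorphisms and automorphisms of the shift dynamical system.
{\em Math. Systems Theory}, 3:320--375, 1969.

\bibitem{HMM}
B.~Host, A.~Maass and S.~Mart\'{\i}nez.
Uniform Bernoulli measure in dynamics of permutative cellular automata with algebraic local rules.
{\em Discrete Contin. Dyn. Syst.}, 9:1423--1446, 2003.

\bibitem{KariTaati}
J.~Kari and S.~Taati.
Statistical mechanics of surjective cellular automata.
{\em J. Stat. Phys.}, 160:1198--1243, 2015.

\bibitem{KatokSpatzier}
A.~Katok and R.~J. Spatzier.
Invariant measures for higher-rank hyperbolic abelian actions.
{\em Ergodic Theory Dynam. Systems}, 16:751--778, 1996.

\bibitem{KitchensSchmidt}
B.~Kitchens and K.~Schmidt.
Isomorphism rigidity of irreducible algebraic $\Z^d$-actions.
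{\em Invent. Math.}, 142:559--577, 2000.

\bibitem{Pivato}
M.~Pivato.
Invariant measures for bipermutative cellular automata.
{\em Discrete Contin. Dyn. Syst.}, 12:723--736, 2005.
Conjectures and examples are quoted from the 2003 preprint, arXiv:math/0306211.

\bibitem{Rudolph}
D.~J. Rudolph.
$\times2$ and $\times3$ invariant measures and entropy.
{\em Ergodic Theory Dynam. Systems}, 10:395--406, 1990.

\bibitem{Sablik}
M.~Sablik.
Measure rigidity for algebraic bipermutative cellular automata.
{\em Ergodic Theory Dynam. Systems}, 27:1965--1990, 2007.

\bibitem{Sobottka}
M.~Sobottka.
Right-permutative cellular automata on topological Markov chains.
{\em Discrete Contin. Dyn. Syst.}, 20:1095--1109, 2008.

\bibitem{Tal}
M.~Tal.
On a constraint on invariant measures of certain cellular automata (bi-permutative and more).
arXiv:2604.10124, 2026.

\bibitem{Weiss}
B.~Weiss.
Subshifts of finite type and sofic systems.
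{\em Monatsh. Math.}, 77:462--474, 1973.

\end{thebibliography}
}

\end{document}
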